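\documentclass{amsart}
\usepackage{amssymb}
\usepackage{parskip}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\QQP{\mathbb{Q}(\sqrt{-p})}
\newcommand\OO{\mathcal{O}}
\newcommand\DD{\mathcal{D}}
\newcommand\dd{\mathfrak{d}}
\newcommand\mm{\mathfrak{m}}
\newcommand\nn{\mathfrak{n}}
\newcommand\pp{\mathfrak{p}}
\newcommand\pt{\mathfrak{t}}
\newcommand\Nm{\mathrm{N}}
\newcommand\leg[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[A fourth root and the class number of $\QQP$]
{A fourth root and the class number of $\QQP$ modulo $16$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Milovic determined when $16$ divides the class number $h$ of $\QQP$ for primes $p=a^2+c^4$ with $c$ even. We prove his theorem in about a page, by showing that the $8$-Hilbert class field is generated over $\QQ(i)$ by a fourth root of $(a+\sqrt p)/2$. We then give a short proof of Koymans's theorem that $h\equiv 0$ and $h\equiv 8\bmod 16$ each hold for one prime in sixteen. This recovers Milovic's infinitude result without sieving for primes of the form $a^2+c^4$.
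\end{abstract}

\maketitle

\section{Introduction}
For a prime $p$, write $h$ for the class number of $\QQP$. The $2$-part of the class group is cyclic by genus theory, so to describe it one only has to know which powers of $2$ divide $h$. The first three answers are classical:
\begin{align*}
2\mid h&\Longleftrightarrow p\equiv 1\bmod 4,\\
4\mid h&\Longleftrightarrow p\equiv 1\bmod 8,\\
8\mid h&\Longleftrightarrow p\text{ splits completely in }\QQ(\zeta_8,\sqrt{1+i}).
\end{align*}
The last is due to Barrucand and Cohn \cite{BC}. By \v{C}ebotarev's theorem, it shows that the primes with $8\mid h$ have density $1/8$.

No such splitting law is known for $16$. Milovic \cite{Mil} found that congruences nevertheless settle the question for primes $a^2+c^4$ with $c$ even. Our purpose is to give a simpler proof of his main theorem.

\begin{theorem}[Milovic]\label{main}
Let $a$ and $c$ be integers such that $p=a^2+c^4$ is prime. Then
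\begin{enumerate}
\item[(i)] $h\equiv 0\bmod 16$ if $a\equiv\pm1\bmod 16$ and $c\equiv 0\bmod 4$;
\item[(ii)] $h\equiv 0\bmod 16$ if $a\equiv\pm3\bmod 16$ and $c\equiv 2\bmod 4$;
\item[(iii)] $h\equiv 8\bmod 16$ if $a\equiv\pm7\bmod 16$ and $c\equiv 0\bmod 4$;
\item[(iv)] $h\equiv 8\bmod 16$ if $a\equiv\pm5\bmod 16$ and $c\equiv 2\bmod 4$.
\end{enumerate}
\end{theorem}

As in \cite{Mil}, we read off $h$ modulo $16$ from the splitting of $2$ in the unramified cyclic extension $H_8$ of $\QQP$ of degree $8$. Cohn and Cooke \cite{CC}, Lemmermeyer \cite{Lem} and Milovic build $H_8$ one square root at a time, so that normality, cyclicity and ramification must be examined at each step. We use instead the formula
$$H_8=\QQ\left(i,\sqrt[4]{\frac{a+\sqrt p}{2}}\right).$$
The norm of the radicand is $-c^4/4$, which is a fourth power in $\QQ(i)$, and this gives the Galois group at once. The radicand also lies in $\ZZ_2$, where it is congruent to $a+c^2$ modulo $16$. This one congruence replaces the computations in the unit filtration of $\QQ_2(i)$. We need neither the intermediate quartic extension nor the criteria for divisibility by $4$ and $8$. The proof occupies Sections 2 and 3.

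Milovic combined Theorem \ref{main} with an extension of the theorem of Friedlander and Iwaniec \cite{FI} to produce $\gg X^{3/4}/\log X$ primes $p\le X$ in each of the cases $h\equiv 0$ and $h\equiv 8\bmod 16$. We do not reprove his count of the primes $a^2+c^4$ in residue classes. We obtain this application from the following stronger result of Koymans \cite{Koy}, which we prove in Sections 4--6, independently of Theorem \ref{main}.

\begin{prop}[Koymans]\label{density}
The primes with $h\equiv 0\bmod 16$ and the primes with $h\equiv 8\bmod 16$ both have natural density $1/16$.
\end{prop}

The plan is that of Koymans: apply Vinogradov's sieve in $\ZZ[\zeta_8]$ to a criterion of Leonard and Williams \cite{LW}. The criterion involves the product of a quartic and a quadratic symbol, and in \cite{Koy} the linear sums lead to a delicate study of short character sums. We show that the product is a single quadratic symbol over $\ZZ[\sqrt{-2}]$, up to a $2$-adic factor. Both hypotheses of the sieve then follow from one elementary inequality. Unlike \cite{Koy}, we give no error term.

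\section{The $8$-Hilbert class field}

\subsection{Splitting of the prime above $2$}
Let $p\equiv 1\bmod 4$ and $K=\QQP$. From genus theory we use that the $2$-part of the class group is cyclic and that $F=\QQ(i,\sqrt p)$ is unramified over $K$. Let $\pt$ be the prime of $K$ above $2$. Its class has order $2$, because $\pt^2=(2)$ and no element of $\ZZ[\sqrt{-p}]$ has norm $2$. The following reduction is standard.

\begin{lemma}\label{artin}
If $L/K$ is unramified and cyclic of degree $8$, then $8\mid h$, and $16\mid h$ if and only if $\pt$ splits completely in $L$.
\end{lemma}
\begin{proof}
The Artin map sends the $2$-part of the class group onto $\mathrm{Gal}(L/K)$. This $2$-part is cyclic, so the kernel is non-trivial exactly when it contains the class of $\pt$.
\end{proof}

\subsection{Construction by a fourth root}
Let $p=a^2+c^4$ be prime, with $c=2d$ even. The roots $\alpha,\beta=(a\pm\sqrt p)/2$ of $f(X)=X^2-aX-4d^4$ satisfy
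$$\alpha+\beta=a,\qquad \alpha\beta=-4d^4=\bigl((1+i)d\bigr)^4.$$
We can therefore choose $x$ and $y$ with
\begin{equation}\label{xy}
x^4=\alpha,\qquad y^4=\beta,\qquad xy=(1+i)d.
\end{equation}
Put $L=\QQ(i,x)=F(x)=F(y)$.

\begin{prop}\label{H8}
Suppose that $s=a+c^2\equiv 1\bmod 8$. Then $L/K$ is unramified and cyclic of degree $8$, and $\pt$ splits completely in $L$ if and only if $s\equiv 1\bmod 16$.
\end{prop}
\begin{proof}
\emph{The Galois group.} The field $L$ is the splitting field of $f(X^4)$, and $[L:K]=2[L:F]\le 8$. Let $\sigma\in\mathrm{Gal}(L/K)$ be non-trivial on $F$, so that $\sigma(i)=-i$ and $\sigma(\alpha)=\beta$. Then $\sigma(x)=\xi y$ with $\xi^4=1$, and \eqref{xy} gives
$$\sigma(y)=\frac{(1-i)d}{\xi y}=-i\xi^{-1}x,\qquad
\sigma^2(x)=\xi^{-1}\sigma(y)=\pm ix.$$
Hence $\sigma^2$ has order $4$, and $\sigma$ has order $8$. So $L/K$ is cyclic of degree $8$.

\emph{The odd primes.} An odd prime of $F$ that ramifies in $L=F(\sqrt[4]{\alpha})=F(\sqrt[4]{\beta})$ divides both $\alpha$ and $\beta$. It then divides both $a$ and $c$, which are coprime. Since $F/K$ is unramified and $K$ is imaginary, only $\pt$ can ramify in $L/K$.

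\emph{The prime $2$.} The integer $f(s)=4d^2(s-d^2)$ is divisible by $16$ whether $d$ is even or odd, and $f'(s)$ is odd. By Hensel's lemma we can embed $L$ in $\overline{\QQ}_2$ so that
$$\alpha\in\ZZ_2,\qquad \alpha\equiv s\bmod 16.$$
Thus $\alpha=r^2$ with $r\in\ZZ_2$, where we may take $r\equiv 1\bmod 8$ if $s\equiv 1\bmod 16$, and $r\equiv 5\bmod 8$ if $s\equiv 9\bmod 16$. As $\sqrt p\in\QQ_2$, the completion of $L/K$ is $\QQ_2(i,\sqrt r)/\QQ_2(i)$. In the first case this extension is trivial. In the second it is the unramified quadratic extension $\QQ_2(i,\sqrt5)/\QQ_2(i)$.
\end{proof}

\begin{remark}
Taking the radicand from the real field is the idea behind the reflection theorems of Scholz and Leopoldt, which Oriat \cite{Ori} applied to $\QQ(\sqrt{\pm2p})$. That $\sqrt\alpha$ generates the quartic subextension over $F$ is noted in \cite{Lem}. To compare with \cite{Mil}, let $\pi=a+c^2i$, so that $2x^2=\sqrt\pi+\sqrt{\overline\pi}$ for suitable square roots. Milovic adjoins a square root of $\varpi=c(1+i)+\sqrt\pi$, and a classical identity, also used in \cite{Lem}, reads $4x^2\varpi=(\varpi+\sqrt{\overline\pi})^2$.
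\end{remark}

\section{Proof of Theorem \ref{main}}
Choose the sign of $a$ so that $a\equiv 1,\,-3,\,-7,\,5\bmod 16$ in cases (i), (ii), (iii), (iv), respectively. In these cases $c^2\equiv 0,\,4,\,0,\,4$, and so $a+c^2\equiv 1,\,1,\,9,\,9\bmod 16$. Proposition \ref{H8} and Lemma \ref{artin} give
$$h\equiv a+c^2-1\bmod 16,$$
which is the assertion in all four cases. \qed

\section{Reduction of Proposition \ref{density} to two estimates}
The notation of Section 2 is no longer in force. Put $e_p=(-1)^{h/8}$ if $8\mid h$, and $e_p=0$ otherwise. Since $8\mid h$ has density $1/8$, we must show that
\begin{equation}\label{goal}
\sum_{p\le X}e_p=o(X/\log X).
\end{equation}
We start from the criterion of Leonard and Williams (\cite{LW}; see also \cite[Section 4]{Koy}). If $p\equiv1\bmod 8$ and $p=2g^2-f^2$ with $f,g\in\ZZ$ and $g>0$, then $8\mid h$ if and only if $g\equiv 1\bmod 4$, and in that case
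\begin{equation}\label{LW}
e_p=\leg{g}{p}_4\leg{2f}{g}.
\end{equation}

\subsection{Vinogradov's sieve}
Let $\OO=\ZZ[\zeta_8]$, and let $(a_\nn)$ be a sequence indexed by the non-zero ideals of $\OO$, with $|a_\nn|\le1$. Suppose that there are $\theta_1,\theta_2\in(0,1)$ such that, for every $\varepsilon>0$,
\begin{equation}\tag{I}
\sum_{\Nm\nn\le X,\ \dd\mid\nn}a_\nn\ll X^{1-\theta_1+\varepsilon}
\end{equation}
uniformly in $\dd$, and
\begin{equation}\tag{II}
\sum_{\Nm\mm\le M}\sum_{\Nm\nn\le N}\alpha_\mm\beta_\nn a_{\mm\nn}\ll (M+N)^{\theta_2}(MN)^{1-\theta_2+\varepsilon}
\end{equation}
uniformly in $|\alpha_\mm|,|\beta_\nn|\le 1$. Then \cite[Proposition 5.2]{FIMR} and partial summation give, for some $\theta>0$,
\begin{equation}\label{sieve}
\sum_{\Nm\pp\le X}a_\pp\ll X^{1-\theta}.
\end{equation}

\subsection{Residue symbols}
Let $R=\ZZ[\sqrt{-2}]$, and let $S$ be one of $\ZZ$, $\ZZ[i]$, $R$, $\OO$. Each is a principal ideal domain with one prime above $2$. In this subsection and the next, coprimality and greatest common divisors are taken in $S[1/2]$. For $x,y\in S[1/2]$ with $y\ne0$, let $(x/y)_S$ be the quadratic residue symbol of $x$ modulo the odd part of the ideal $(y)$. We omit $S$ when it is clear.

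Let $[x,y]$ be the quadratic Hilbert symbol at the prime above $2$. It is symmetric, bimultiplicative and locally constant, and $[x,-x]=1$. The product formula \cite[Chapter VI, \S8]{Neu} gives
\begin{equation}\label{rec}
\leg{x}{y}=[x,y]\leg{y}{x}
\end{equation}
for non-zero coprime $x$ and $y$, one of which must be positive if $S=\ZZ$. The quartic symbol $(x/y)_4$ of $\OO$ obeys the same law with the quartic Hilbert symbol. Finally, if $S\subset S'$ and $x\in S[1/2]$, Euler's criterion gives
\begin{equation}\label{norm}
\leg{x}{y}_{S'}=\leg{x}{\Nm_{S'/S}\,y}_S,
\end{equation}
and the same holds for quartic symbols if $i\in S$.

\subsection{The Jacobi--Kubota symbol}
Write $w\in\OO$ as $w=A+Bi$ with $A,B\in\frac12R$, and let $w'=A-Bi$ be its conjugate over $R$. For $B\neq 0$, define
$$\kappa(w)=\leg{A}{B}_R.$$
This is non-zero exactly when $w$ and $w'$ are coprime, for instance when $w$ has odd prime norm. We also use the coordinates
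$$w=x_0+x_1i+x_2\sqrt2+x_3\sqrt{-2},\qquad m=x_0x_2+x_1x_3,$$
where $\sqrt{-2}=i\sqrt2$. Thus $A=x_0+x_3\sqrt{-2}$ and $B=x_1-x_2\sqrt{-2}$. The coordinates extend to $\OO_2=\ZZ_2[\zeta_8]$, and
$$\Omega=\{w\in\OO_2^\times:\ x_2m\ne0\}$$
is an open subset of $\OO_2^\times$ of full measure.

\begin{lemma}\label{formula}
There is a locally constant function $\mu$ on $\Omega$ such that $e_p=\mu(w)\kappa(w)$ whenever $w\in\OO\cap\Omega$ has prime norm $p$.
\end{lemma}

The treatment of the quartic symbol below follows \cite{KM, Koy}, and the congruence in case (a) occurs in other coordinates in \cite[Section 5]{Koy}.

\begin{proof}
We have $p\equiv1\bmod 8$ and $w\overline w=u+2m\sqrt2$, where $u=x_0^2+x_1^2+2x_2^2+2x_3^2$. Hence
$$p=u^2-8m^2=2g^2-f^2,\qquad g=u+2m>0,\qquad f=u+4m.$$
In particular $u$ is coprime to $m$, and $g$ to $p$. Set $\mu=0$ where $g\not\equiv1\bmod 4$. On the rest of $\Omega$, write $\approx$ for equality up to a locally constant root of unity. A Hilbert symbol whose entries are continuous non-vanishing functions of $w$ is such a factor. For example,
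$$\leg{2f}{g}=\leg{m}{g}\approx\leg{g}{m}=\leg{u}{m}.$$

Put $P=x_0+x_1i$ and $Q=x_2+x_3i$. Then $w=P+Q\sqrt2$ and $x_2w=m+iQB$, so that
$$g\equiv2(1-\sqrt2)m\equiv-2i(1-\sqrt2)QB\bmod w.$$
Since $-2i(1-\sqrt2)$ is a unit of $\OO[1/2]$, quartic reciprocity gives
$$\leg{g}{p}_4=\leg{g}{w}_4\approx\leg{w}{QB}_4=\leg{P}{Q}_4\leg{A}{B}_4.$$
The first factor on the right is $(P/Q)_{\ZZ[i]}$ by \eqref{norm}. The second is $1$. Indeed, a prime of $R$ that splits in $\OO$ contributes two complex conjugate values, while an inert prime has norm $q\equiv3\bmod4$, so that $q-1$ divides $(q^2-1)/4$. By \eqref{LW}, it remains to prove that
\begin{equation}\label{three}
\leg{u}{m}_\ZZ\leg{P}{Q}_{\ZZ[i]}\leg{A}{B}_R\approx1.
\end{equation}

Put $d_1=\gcd(x_2,x_3)$ and $d_2=\gcd(x_1,x_2)$, and let
$$m_j=m/d_j,\qquad n_1=(x_2^2+x_3^2)/d_1^2,\qquad n_2=(x_1^2+2x_2^2)/d_2^2.$$
Note that $n_j$ is an invertible square modulo $x_2/d_j$. From $x_2P=m+ix_1Q$ we get $(x_2/d_1)P\equiv m_1\bmod Q/d_1$. Also $P\overline P\equiv u\bmod d_1$. Writing $Q=d_1\cdot(Q/d_1)$ and using \eqref{norm} and \eqref{rec}, we find
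$$\leg{P}{Q}=\leg{u}{d_1}\leg{m_1x_2/d_1}{n_1}
=\leg{u}{d_1}\leg{n_1}{m_1}[mx_2,\,x_2^2+x_3^2].$$
In the same way, $x_2A=m-x_3B$ gives
$$\leg{A}{B}=\leg{u}{d_2}\leg{n_2}{m_2}[mx_2,\,x_1^2+2x_2^2].$$
None of these residue symbols vanishes, and both Hilbert symbols are locally constant on $\Omega$. So \eqref{three} will follow from the identity
$$\leg{u}{md_1d_2}\leg{n_1}{m_1}\leg{n_2}{m_2}=1$$
between rational Jacobi symbols. Let $\ell$ be an odd prime dividing $m$, with valuation $v$. If $\ell\mid x_2$, then $\ell\mid x_1x_3$, so there are four cases. In each, a congruence modulo $\ell$ shows that $\ell$ contributes $1$ to the product.
\begin{enumerate}
\item[(a)] $\ell\nmid x_2$. The contribution is $(un_1n_2/\ell)^{v(m)}$, and
$$d_1^2d_2^2n_1n_2=x_2^2u+m(x_1x_3-x_0x_2)\equiv x_2^2u.$$
\item[(b)] $\ell$ divides $x_2,x_3$ but not $x_1$. Then $n_2$ is a square modulo $\ell$, the contribution is $(un_1/\ell)^{v(m_1)}$, and
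$$un_1\equiv(x_0^2+x_1^2)n_1=m_1^2+\bigl((x_0x_3-x_1x_2)/d_1\bigr)^2.$$
\item[(c)] $\ell$ divides $x_1,x_2$ but not $x_3$. Then $n_1$ is a square modulo $\ell$, the contribution is $(un_2/\ell)^{v(m_2)}$, and
$$un_2\equiv(x_0^2+2x_3^2)n_2=2m_2^2+\bigl((x_0x_1-2x_2x_3)/d_2\bigr)^2.$$
\item[(d)] $\ell$ divides $x_1,x_2,x_3$. Then $u\equiv x_0^2\not\equiv0$. If $\ell\mid m_j$, then $\ell$ divides $x_2/d_j$, and so $n_j$ is a square modulo $\ell$.\qedhere
\end{enumerate}
\end{proof}

The next lemma is the analogue over $R$ of \cite[Lemma 20.1]{FI}. Laws of this kind go back to Kubota \cite{Kub}.

\begin{lemma}\label{mult}
Let $w=A+Bi$ and $z=C+Di$ lie in $\OO$. Write $wz=G+Hi$ and $\nu=C^2+D^2$. If $BDH\ne0$, then
$$\kappa(wz)=\kappa(w)\kappa(z)\leg{w'}{z}_{\OO}[-BD\nu,H]\,[B\nu,D],$$
the Hilbert symbols being those of $R$.
\end{lemma}
\begin{proof}
Both sides vanish unless $wz$ is coprime to $w'z'$, so assume that it is. Let $\delta=\gcd(B,D)$, and write $B=\delta B_1$, $D=\delta D_1$ and $H=\delta E$. Then $E=AD_1+B_1C$ is coprime to $D_1$, and
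$$G\equiv AC\bmod\delta,\qquad D_1G+B_1\nu=CE,\qquad E=D_1w'+B_1z.$$
The first two relations and \eqref{rec} give
$$\kappa(wz)=\leg{AC}{\delta}\leg{-B_1D_1\nu}{E}
=\leg{AC}{\delta}\leg{E}{B_1D_1}\leg{E}{\nu}[-B_1D_1\nu,E].$$
Here
$$\leg{E}{B_1D_1}=\leg{AD_1}{B_1}\leg{B_1C}{D_1}=\leg{A}{B_1}\leg{C}{D_1}[B_1,D_1].$$
The third relation, with \eqref{norm} and $\nu\equiv C^2\bmod D_1$, gives
$$\leg{E}{\nu}_R=\leg{D_1w'}{z}_\OO=\leg{w'}{z}_\OO\leg{D_1}{\nu}_R=\leg{w'}{z}_\OO[\nu,D_1].$$
This proves the formula with $B_1,D_1,E$ in place of $B,D,H$ in the Hilbert symbols. Multiplying all three by $\delta$ changes the product of these symbols by $[-\delta,\delta]=1$.
\end{proof}

\subsection{The sequence to be sieved}
Let $k\ge2$. Call a residue class $W=w_0+2^k\OO_2$ \emph{good} if it lies in $\Omega$ and both $\mu$ and the square class of $B$ in $\QQ_2(\sqrt{-2})$ are constant on it. Fix a good class $W$ with $\mu(W)\ne0$, and define
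\begin{equation}\label{an}
a_\nn=\begin{cases}\kappa(w)&\text{if }\nn=(w)\text{ with }w\in W,\\
0&\text{if $\nn$ has no generator in $W$.}\end{cases}
\end{equation}
We must check that $\kappa(wz)=\kappa(w)$ for $w\in\OO\cap W$ and every unit $z\ne1$ with $z\equiv1\bmod 2^k$. Since $R^\times=\{\pm1\}$, we have $D\ne0$ and $\nu=1$ in Lemma \ref{mult}. As $H/B$ is a $2$-adic square, the Hilbert symbols multiply to $[-BD,B][B,D]=1$. Hence $\kappa(wz)=\kappa(w)\kappa(z)$ for all $w\in\OO\cap W$. By the prime ideal theorem for ray classes, some such $w$ has prime norm. Lemma \ref{formula}, applied to this $w$ and to $wz$, then shows that $\kappa(z)=1$.

In Sections 5 and 6 we prove (I) and (II) for the sequence \eqref{an}. Implied constants may depend on $W$ and $\varepsilon$.

\subsection{From (I) and (II) to Proposition \ref{density}}
The sum in \eqref{goal} is a quarter of the sum of $e_{\Nm\pp}$ over the odd primes $\pp$ of $\OO$ of degree one and norm at most $X$. Split the latter sum into ray classes modulo $2^k$. By Lemma \ref{formula} and \eqref{sieve}, a ray class represented by a good residue class contributes $o(X/\log X)$.

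As $k\to\infty$, the union of the good classes modulo $2^k$ increases to $\Omega$. So the proportion $\varepsilon_k$ of invertible residue classes that are not good tends to $0$. The group $(\OO/2^k\OO)^\times$ maps onto the ray class group, so the remaining ray classes form a proportion at most $\varepsilon_k$. By the prime ideal theorem they contribute at most $(\varepsilon_k+o(1))X/\log X$ in absolute value. Letting $X\to\infty$ and then $k\to\infty$ gives \eqref{goal}.

\section{Proof of condition (I)}
Both conditions rest on an inequality of Heilbronn's type \cite{Hei}, proved with H\"older's inequality as in \cite[Section 21]{FI}. Let $\|x\|$ be the largest absolute value of a conjugate of $x$.

\begin{lemma}\label{bilinear}
Let $S$ be $R$ or $\OO$, of rank $n$ over $\ZZ$. If $U\ge V\ge1$ and $|\alpha_x|,|\beta_y|\le1$, then
$$T=\sum_{\|x\|\le U}\ \sum_{0<\|y\|\le V}\alpha_x\beta_y\leg{x}{y}_S\ll U^{n+\varepsilon}V^{n-1/4},$$
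where $x$ and $y$ run over $S$.
\end{lemma}
\begin{proof}
The terms with $x=0$ may be dropped. By H\"older's inequality,
$$|T|^4\ll V^{3n}\sum_y\left|\sum_x\alpha_x\leg{x}{y}\right|^4
=V^{3n}\sum_{\|x\|\le U^4}\gamma_x\sum_y\leg{x}{y}.$$
Here $\gamma_x\ll U^\varepsilon$ by the divisor bound, since an ideal has $O(\log 2U)$ generators with $\|\cdot\|\le U$. Cauchy's inequality now gives
$$|T|^8\ll V^{6n}U^{4n+\varepsilon}\sum_{y_1,y_2}\left|\sum_{\|x\|\le U^4}\leg{x}{y_1y_2}\right|.$$
The odd part of the ideal $(y_1y_2)$ is a square for $O(V^{n+\varepsilon})$ pairs, and for these the inner sum is $O(U^{4n})$. For any other pair, the symbol sums to zero over each fundamental cell of the lattice $y_1y_2S$. We can take cells of diameter $O(V^2)$, and those meeting the boundary of the ball contain $O(U^{4(n-1)}V^2)$ points. Therefore
$$|T|^8\ll(UV)^{8n}U^{\varepsilon}\left(V^{-n}+V^2U^{-4}\right)\ll(UV)^{8n}U^\varepsilon V^{-2},$$
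as required.
\end{proof}

The units congruent to $1$ modulo $2^k$ form an infinite cyclic group. Let $\eta$ be its generator with $|\eta|>1$. An ideal of norm at most $X$ that has a generator in $W$ has exactly one in $W\cap X^{1/4}\DD$, where
$$\DD=\{w\in\OO\otimes\mathbb{R}:\ 0<|ww'|\le1,\ 1\le|w/w'|<|\eta|^2\}.$$
This region is bounded and has piecewise smooth boundary.

Put $Y=X^{1/112}$. If $\Nm\dd>Y$, the sum in (I) has $O(X/Y)$ terms, so suppose that $\Nm\dd\le Y$. Divide the $A$-plane and the $B$-plane into squares of side $X^{1/4}/Y$. This divides $\OO\otimes\mathbb{R}$ into boxes. The $O(Y^3)$ boxes meeting the boundary of $X^{1/4}\DD$ contribute $O(X/Y)$, and $O(Y^4)$ boxes lie inside.

The condition $w\in W\cap\dd$ depends only on $2A,2B\in R$ modulo $2^{k+1}\Nm\dd$. Fix an inner box and one of the $O(Y^2)$ classes for $2B$. Then $2A$ and $2B$ vary independently, and $\kappa(w)=(2/B)(2A/2B)$. Lemma \ref{bilinear} with $S=R$ and $U=V\asymp X^{1/4}$ bounds the resulting sum by $O(X^{15/16+\varepsilon})$. Altogether, the sum in (I) is
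$$\ll X/Y+Y^6X^{15/16+\varepsilon}\ll X^{1-1/112+\varepsilon}.$$

\section{Proof of condition (II)}
Only odd ideals contribute. We may restrict $\mm$ to one ray class modulo $2^k$, and then $a_{\mm\nn}$ vanishes unless $\nn$ lies in one corresponding ray class. Choose generators $w$ of $\mm$ and $z$ of $\nn$ in two fixed residue classes modulo $2^k$ whose product is $W$. After multiplying by powers of $\eta$, we have $\|w\|\ll M^{1/4}$ and $\|z\|\ll N^{1/4}$. Now $a_{\mm\nn}=\kappa(wz)$, and we use the notation of Lemma \ref{mult}.

If $B=0$, then $w=w'$, so $\kappa(wz)=0$ unless $\mm=(1)$. The case $D=0$ is symmetric. We can thus discard these $w$ and $z$ at a cost of $O(M+N)$.

The coordinate $H=AD+BC$ of $wz$ has bounded $2$-adic valuation, because $W$ is a compact subset of $\Omega$. Hence the smaller of the valuations of $B$ and $D$ is bounded. Sort $w$ and $z$ into residue classes modulo a sufficiently large fixed power of $2$. On each pair of classes, the square classes of $H$, of $\nu$, and of at least one of $B$ and $D$ are constant. So $[-BD\nu,H][B\nu,D]$ is a function of $w$ alone or of $z$ alone. We absorb it into the coefficients, together with $\kappa(w)$ and $\kappa(z)$. By Lemma \ref{mult}, we are left with boundedly many sums
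$$\sum_w\sum_z\alpha_w\beta_z\leg{w'}{z}_\OO,\qquad|\alpha_w|,|\beta_z|\le1.$$
By \eqref{rec}, turning the symbol over changes such a sum only by a sign. So Lemma \ref{bilinear} with $S=\OO$ applies whichever of $M$ and $N$ is larger, and gives the bound
$$\ll(MN)^{1+\varepsilon}\min(M,N)^{-1/16}\le(M+N)^{1/16}(MN)^{15/16+\varepsilon}.$$
This is (II) with $\theta_2=1/16$, and Proposition \ref{density} follows. \qed

\end{document}
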